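# Martin's Maximum$^{*,++}$ is inconsistent, and category forcing axioms above $\omega_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We refute in ZFC the axiom $\mathsf{MM}^{*,++}$ of Asperó and Schindler, which strengthens $\mathsf{MM}^{++}$ by replacing forceability with honest consistency. We also show that Viale's $\mathsf{MM}^{+++}$ does not imply its fragment $\mathsf{MM}^{*,++}_{\mathfrak c}$. We then answer a question of Asperó and Viale by constructing $\lambda$-suitable classes of forcings for $\lambda\ge\omega_2$. Finally, we prove that category forcing axioms at two different cardinals contradict each other whenever the classes preserve stationary sets of ordinals of countable cofinality.

## 1. Introduction

The axiom $\mathsf{MM}^{++}$ [FMS] can be stated as a reflection principle. If a stationary set preserving forcing makes a $\Sigma_1$ statement about a structure $\mathfrak M$ true, then the statement already holds of some structure of size $\aleph_1$ that embeds elementarily into $\mathfrak M$ (see [SY]). Two programmes aim to go beyond this axiom.

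**Honest consistency.** The first programme replaces "can be forced" by "holds in stationary set preserving outer models closed under universally Baire functions". The resulting axiom is $\mathsf{MM}^{*,++}$ [AS1, Sch2]. Its restriction to structures of size at most $\kappa$ is $\mathsf{MM}^{*,++}_\kappa$.

Schindler showed that $\mathsf{MM}^{*,++}$ implies $\mathsf{MM}^{++}$. Its bounded forms are closely tied to Woodin's axiom $(*)$ [AS1], which Asperó and Schindler derived from $\mathsf{MM}^{++}$ [AS2]. The best consistency result is due to Schindler and Yasuda [SY], who force $\mathsf{MM}^{*,++}_{\mathfrak c}$ over a model of determinacy. They describe a model of the full axiom as the apparent "ultimate goal of the program".

**Category forcing axioms.** The second programme seeks generic absoluteness for the Chang models $L(\mathrm{Ord}^\lambda)$. Viale [V] obtained it for $\lambda=\omega_1$ from $\mathsf{MM}^{+++}$.

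Asperó and Viale [AV] associate an axiom $\mathsf{CFA}(\Gamma)$ with every $\lambda$-suitable class $\Gamma$. They state that, given large cardinals, this axiom is consistent and makes the theory of $L(\mathrm{Ord}^\lambda)$ invariant under forcings in $\Gamma$ that preserve it. All their examples have $\lambda=\omega_1$. They ask whether there are $\lambda$-suitable classes for $\lambda\ge\omega_2$, and whether their axioms can be compatible with those at $\omega_1$.

### New results

Let $u$ be the number of universally Baire sets of reals, so $\mathfrak c\le u\le 2^{\mathfrak c}$.

**Theorem 1 (ZFC).** $\mathsf{MM}^{*,++}$ *is false. In fact $\mathsf{MM}^{*,++}_\kappa$ is false for $\kappa=u^{\aleph_0}$.*

The counterexample does not use the predicate for the nonstationary ideal. Moreover, its honest consistency is witnessed by one model closed under all the relevant functions at once. So neither dropping the "$++$" nor exchanging the quantifiers over functions and models repairs the axiom.

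**Corollary 2.**

1. *$\mathsf{MM}^{*,++}_{\mathfrak c}$ implies that there are more than $\mathfrak c$ universally Baire sets.*
2. *If there is a proper class of Woodin cardinals, then $\mathsf{MM}^{*,++}_{\mathfrak c^+}$ is false.*
3. *If there is a superhuge cardinal, then in some forcing extension $\mathsf{MM}^{+++}$ holds and $\mathsf{MM}^{*,++}_{\mathfrak c}$ fails.*

**Theorem 3.** *Let $\mu$ be regular with $\mu^{<\mu}=\mu$, and let $\lambda=\mu^+$. There are a theory $T$, true after adding a Cohen function from $\lambda$ to $\lambda$, and a class that is $\lambda$-suitable for $T$.*

Under CH this gives an $\omega_2$-suitable class. The preparatory forcing preserves the usual large cardinals above it.

Call a $\lambda$-suitable class *preserving* if its background theory proves that its members preserve stationary subsets of $S^\lambda_\omega=\{\alpha<\lambda:\operatorname{cf}\alpha=\omega\}$. All the examples in [AV] are preserving, and so are the classes of Theorem 3 when $\mu>\omega$.

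**Theorem 4.** *Let $\omega_1\le\lambda_0<\lambda_1$ be regular, and let $\Gamma_e$ be a preserving $\lambda_e$-suitable class for $e=0,1$. Then $\mathsf{CFA}(\Gamma_1)$ refutes both $\mathsf{CFA}(\Gamma_0)$ and $\mathsf{MM}$.*

Thus the first question of Asperó and Viale has a positive answer, and the second has a negative answer for preserving classes. We do not settle the second question for other classes. We also do not settle whether $\mathsf{MM}^{++}$ alone decides the theory of $L(\mathrm{Ord}^{\omega_1})$.

The general theorems stated without proof in [AV] are not used below.

## 2. The refutation of $\mathsf{MM}^{*,++}$

### 2.1. The axiom

We follow the definitions in [SY, §2], which are taken from [Sch2]. Reals are elements of $\omega^\omega$.

Call $f:\mathbb R\to\mathbb R$ *absolute* if its graph is universally Baire and the canonical extension of the graph to any generic extension is a total function. We write $f$ for these extensions too. For every cardinal $\chi$ there is a tree projecting to the graph of $f$ in all extensions by posets of size at most $\chi$. Let $\mathcal F$ be the set of absolute functions.

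A function $F:\mathrm{HC}\to\mathrm{HC}$ is *strongly universally Baire* if some $f\in\mathcal F$ sends codes for $x$ to codes for $F(x)$ and, in every generic extension, sends codes for the same set to codes for the same set. Such an $F$ extends canonically to all sets in all generic extensions: make $x$ countable, apply $f$ to a code for $x$, and decode. The result does not depend on the collapse or the code.

A transitive model $\mathfrak A$ is *$F$-closed* if it is closed under $F$ and $F\restriction X\in\mathfrak A$ for every $X\in\mathfrak A$.

A *structure* has the form $\mathfrak M=(M,\in,\langle R_i:i<\omega_1\rangle)$ with $M$ transitive. Put $\kappa=|M|+\aleph_1$. A statement $\varphi(\mathfrak M)$ is *honestly consistent* if, for every strongly universally Baire $F$, there is in $V^{\mathrm{Col}(\omega,2^\kappa)}$ an $F$-closed transitive model $\mathfrak A$ of $\mathsf{ZFC}^-$ such that
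$$H_{\kappa^+}^V\in\mathfrak A,\qquad \mathrm{NS}_{\omega_1}^{\mathfrak A}\cap V=\mathrm{NS}_{\omega_1}^V,\qquad \mathfrak A\models\varphi(\mathfrak M).$$

The axiom $\mathsf{MM}^{*,++}$ concerns $\Sigma_1$ formulas $\varphi$ in the language with a predicate for $\mathrm{NS}_{\omega_1}$. It says that if $\varphi(\mathfrak M)$ is honestly consistent, then there are a structure $\bar{\mathfrak M}$ of size $\aleph_1$ and an elementary embedding $\bar{\mathfrak M}\to\mathfrak M$ such that $\varphi(\bar{\mathfrak M})$ holds in $V$.

The plan is as follows. Given $\aleph_1$ absolute functions and a subset of $\omega_1$, we define a canonical model closed under those functions, together with a club that diagonalizes the clubs of the model. Initial segments of this club can be computed from initial segments of the data. Over the model we then force a statement that contradicts this coherence.

Lemma 5 uses the countable hull argument for universally Baire sets [FMW]. The coding in Lemma 8 comes from Jensen–Solovay reshaping [JS], which Schindler used to study Bounded Martin's Maximum [Sch1].

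### 2.2. Canonical clubs

For $\omega\le\alpha\le\omega_1$, an *$\alpha$-datum* is a function $d:\alpha\to\mathcal F\times2$. Write $d(i)=(f_i,\varepsilon_i)$ and $a_d=\{i<\alpha:\varepsilon_i=1\}$.

A *real name* for a poset $Q$ is a set $\tau\subseteq Q\times\omega\times\omega$ such that
$$\tau^G=\{(m,n):\exists q\in G\ (q,m,n)\in\tau\}$$
is forced to be a real. This is a combinatorial property of $(Q,\tau)$ and is absolute for transitive models.

Let $P_d$ be the set of tuples $(i,Q,\tau,q,m,n)$ such that $i<\alpha$, $Q$ is a poset on a subset of $\alpha$, $\tau$ is a real name for $Q$, and
$$q\Vdash_Q f_i(\tau^{\dot G})(m)=n.$$

A *$d$-model* is a transitive set $\mathfrak B\models\mathsf{ZFC}^-$ such that:

- $\alpha,a_d\in\mathfrak B$;
- $P_d\cap x\in\mathfrak B$ for every $x\in\mathfrak B$;
- in $\mathfrak B$, every nonempty set is a surjective image of $\alpha$.

Suppose $L[P_d,a_d]$ contains a surjection from $\alpha$ onto a $d$-model. Let $e_d:\alpha\to\mathfrak B_d$ be the least one in the canonical well-order, and put
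$$c(d)=\{\beta<\alpha: e_d[\beta]\prec\mathfrak B_d\ \text{ and }\ e_d[\beta]\cap\alpha=\beta\}.$$
If there is no such surjection, put $c(d)=\emptyset$.

**Lemma 5.** *Let $d$ be an $\omega_1$-datum. Then $e_d$ exists, $c(d)$ is a club in $\omega_1$, and*
$$c(d\restriction\alpha)=c(d)\cap\alpha$$
*for club many $\alpha<\omega_1$.*

*Proof.* Let $\nu=\omega_1^V$. The model $K=L[P_d,a_d]$ satisfies ZFC, and $P_d\cap K\in K$. Inside $K$, take an elementary submodel of $(H_{\nu^+},\in,P_d\cap K)$ of size $\nu$ that includes $\nu\cup\{\nu,a_d\}$. It is transitive, and it is a $d$-model. Thus $e_d$ exists, and so $c(d)$ is a club.

Choose trees $T_i$ projecting to the graph of $f_i$ in all extensions by posets of size at most $\aleph_1$. Let $\chi$ be large and regular, and let $Y\prec H_\chi$ be countable with $d,\langle T_i:i<\omega_1\rangle\in Y$. Let $\pi:\bar Y\to Y$ invert the transitive collapse. Put $\alpha=Y\cap\omega_1$ and $\bar P=\pi^{-1}(P_d)$. We claim that
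$$\bar P=P_{d\restriction\alpha}\cap\bar Y.\tag{1}$$

Fix $i<\alpha$, a poset $Q\in\bar Y$ on a subset of $\alpha$, and a real name $\tau\in\bar Y$ for $Q$. Let $G\subseteq Q$ be $V$-generic, and hence $\bar Y$-generic. By elementarity, $\bar Y[G]$ has a unique real $y$ with $(\tau^G,y)\in p[\pi^{-1}(T_i)]$, and $\bar P$ records which conditions force $y(m)=n$.

The map $\pi$ sends branches through $\pi^{-1}(T_i)$ to branches through $T_i$. Hence $y=f_i(\tau^G)$. This holds for every $V$-generic $G$, so the two forcing relations agree. This proves (1).

By (1), the hierarchy $L[\bar P,a_d\cap\alpha]$ of $\bar Y$, with its well-order, is an initial segment of that of $L[P_{d\restriction\alpha},a_{d\restriction\alpha}]$. Also by (1), $\bar Y$ correctly recognizes $(d\restriction\alpha)$-models using $\bar P$. Therefore $\pi^{-1}(e_d)=e_{d\restriction\alpha}$, and
$$c(d\restriction\alpha)=\pi^{-1}(c(d))=c(d)\cap\alpha.\qquad\square$$

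**Lemma 6.** *Let $V[g]$ be a $\sigma$-closed extension. Every countable datum $d\in V$ is a datum in $V[g]$, and $c(d)$ is the same in both models.*

*Proof.* Absolute functions remain absolute. The countable posets and names occurring in $P_d$ are the same in the two models. So is the relation $q\Vdash f_i(\tau^{\dot G})(m)=n$, because every $V[g]$-generic filter is $V$-generic and the canonical extensions of $f_i$ agree. Thus $P_d$, and with it $c(d)$, is unchanged. $\square$

### 2.3. A statement that does not reflect

Let $D$ be the set of countable data, and let $M$ be the transitive closure of $\mathrm{HC}\cup D$. Then $\kappa=|M|$ satisfies $\mathfrak c\le\kappa\le u^{\aleph_0}$. Let
$$\mathfrak M=(M,\in,\langle R_i:i<\omega_1\rangle),$$
where $R_0$ is the graph of $c\restriction D$ and $R_{1+i}=\{i\}$.

Say that $\alpha>0$ is a *limit point* of a set $E$ of ordinals if $\sup(E\cap\alpha)=\alpha$. It is an *isolated limit point* if, in addition, it is not a limit of smaller limit points of $E$.

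For $\mathfrak N=(N,\in,\langle R_i:i<\nu\rangle)$, let $\varphi(\mathfrak N)$ be the following statement.

> There are a function $d$ with domain $\nu$, a set $B\subseteq\nu$, and a club $C\subseteq\nu$ with this property: for every $\alpha\in C$ there is $w\in N$ such that $R_0(d\restriction\alpha,w)$ holds and $\alpha$ is an isolated limit point of $B\cap w$.

This is a $\Sigma_1$ formula in the language $\{\in\}$, with $\mathfrak N$ as its only parameter.

**Lemma 7.** *If $\pi:\bar{\mathfrak M}\to\mathfrak M$ is elementary, then $\varphi(\bar{\mathfrak M})$ is false in $V$.*

*Proof.* Suppose $\bar d,B,C$ are witnesses. Because of the predicates $R_{1+i}$, the map $\pi$ fixes every countable ordinal.

For $\alpha\in C$, the set $\pi(\bar d\restriction\alpha)$ is an $\alpha$-datum whose value at $i$ is $\pi(\bar d(i))$. Hence $d=\pi\circ\bar d$ is an $\omega_1$-datum. If $w$ is the witness at $\alpha$, then $\pi(w)=c(d\restriction\alpha)\subseteq\alpha$, so $w=c(d\restriction\alpha)$.

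By Lemma 5, club many $\alpha$ are therefore isolated limit points of the single set $B\cap c(d)$. This is impossible, since a limit point of that club is a limit of limit points of $B\cap c(d)$. $\square$

### 2.4. The statement is honestly consistent

Let $Z=H_{\kappa^+}^V$. This set has $\mathfrak M$, $\mathrm{HC}$ and all subsets of $\omega_1$ in $V$ as elements. Let $g\subseteq\mathrm{Col}(\omega_1,Z)$ be $V$-generic.

In $V[g]$, enumerate $\mathcal F^V$ as $\vec f=\langle f_i:i<\omega_1\rangle$. Choose $a\subseteq\omega_1$ coding the transitive closure of $\{(Z,\vec f)\}$. Let $d$ be the $\omega_1$-datum determined by $\vec f$ and $a$. Apply Lemma 5 in $V[g]$, and put
$$\mathfrak B=\mathfrak B_d,\qquad C^*=c(d),\qquad X_\beta=e_d[\beta].$$

The model $\mathfrak B$ can decode $a$, so $Z,d,\mathfrak M\in\mathfrak B$. It has the same hereditarily countable sets and the same $\omega_1$ as $V$, and it satisfies CH.

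Let $\mathbb C=2^{<\omega_1}\in\mathfrak B$, and let $\dot B$ name the generic subset of $\omega_1$. Let $\dot S\in\mathfrak B$ name the set
$$S=\{\alpha\in[\omega,\omega_1):\alpha\text{ is an isolated limit point of }B\cap c(d\restriction\alpha)\}.$$
This definition can be carried out over $\mathfrak B$, because each $d\restriction\alpha$ belongs to $D$ and $R_0\in\mathfrak B$. By Lemma 6, it does not matter whether $c(d\restriction\alpha)$ is computed in $V$ or in $V[g]$.

**Lemma 8.** *If $A\subseteq\omega_1$ is stationary in $V$, then $\mathbb C$ forces over $\mathfrak B$ that $\dot S\cap A$ is stationary.*

*Proof.* Let $p\in\mathbb C$, and let $\dot E\in\mathfrak B$ be a name for a club. Work in $V[g]$, where $A$ is still stationary. Choose $\beta_0\in C^*$ with $p,\dot E,\mathbb C\in X_{\beta_0}$.

By Lemma 5 there is $\alpha\in A$ above $\beta_0$ that is a limit point of $C^*$ and satisfies
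$$c(d\restriction\alpha)=C^*\cap\alpha.$$
Extend $\beta_0$ to an increasing sequence $\langle\beta_n:n<\omega\rangle$ from $C^*$ that is cofinal in $\alpha$. Let $\beta_n'$ be the next element of $C^*$ after $\beta_n$.

We define descending conditions $p_n\in X_{\beta_n}$, starting with $p_0=p$. Given $p_n$, extend it by zeros to length $\beta_n$, and then put a $1$ at position $\beta_n$. The resulting condition is definable from $p_n$ and $\beta_n$, so it belongs to $X_{\beta_n'}\prec\mathfrak B$.

Inside $X_{\beta_n'}$, choose an extension $p_{n+1}$ of that condition and an ordinal $\gamma_n>\beta_n$ such that $p_{n+1}\Vdash\gamma_n\in\dot E$. Both $\gamma_n$ and the length of $p_{n+1}$ are below $\beta_n'$.

The union $q=\bigcup_n p_n$ has length $\alpha$. It belongs to $V$, and hence to $\mathbb C$. By construction,
$$q^{-1}\{1\}\cap C^*\cap[\beta_0,\alpha)=\{\beta_n:n<\omega\}.$$
Thus $q$ forces $\alpha\in\dot S$. It also forces $\alpha=\sup_n\gamma_n\in\dot E$. $\square$

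Over $\mathfrak B$, follow $\mathbb C$ by the usual forcing that shoots a club through $S$ with countable closed conditions. That forcing adds no reals and preserves stationary subsets of $S$. The two-step iteration has a dense subset $\mathbb P\in\mathfrak B$ of size $\aleph_1$.

Take $G\subseteq\mathbb P$ generic over **all of** $V[g]$, and put
$$\mathfrak A=\mathfrak B[G].$$
This forcing collapses $\omega_1$ over $V[g]$, but not over $\mathfrak B$.

The model $\mathfrak A$ satisfies $\mathsf{ZFC}^-$ and contains $Z$. It satisfies $\varphi(\mathfrak M)$, as witnessed by $d$, the Cohen set $B$, and the generic club. By Lemma 8, every stationary subset of $\omega_1$ in $V$ is stationary in $\mathfrak A$. Every club of $V$ belongs to $\mathfrak A$. Hence $\mathrm{NS}_{\omega_1}^{\mathfrak A}\cap V=\mathrm{NS}_{\omega_1}^V$.

**Lemma 9.** *$\mathfrak A$ is $F$-closed for every strongly universally Baire $F\in V$.*

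*Proof.* Let $f_i$ be an absolute function representing $F$, and let $X\in\mathfrak A$ be nonempty. It suffices to show that $F\restriction X\in\mathfrak A$.

Let $k\subseteq\mathrm{Col}(\omega,\omega_1^V)$ be generic over $V[g][G]$. In $\mathfrak B$, identify $\mathbb P\times\mathrm{Col}(\omega,\omega_1^V)$ with a poset $Q$ on a subset of $\omega_1^V$. Then $G\times k$ is $Q$-generic over $V[g]$.

Every set in $\mathfrak A[k]$ is countable there. So $\mathfrak A[k]$ has a sequence $\langle z_n:n<\omega\rangle$ of reals coding exactly the members of $X$. Choose a sequence $\langle\tau_n:n<\omega\rangle\in\mathfrak B$ of real names with $\tau_n^{G\times k}=z_n$.

Since $\mathfrak B$ is a $d$-model, it contains
$$\{(n,q,m,l):(i,Q,\tau_n,q,m,l)\in P_d\}.$$
By genericity over $V[g]$, this set and $G\times k$ compute $\langle f_i(z_n):n<\omega\rangle$. Decoding gives $F\restriction X\in\mathfrak A[k]$.

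The canonical extension of $F$ is definable in $V[g][G]$, so also $F\restriction X\in V[g][G]$. Since $k$ is generic over $V[g][G]$, we have $\mathfrak A[k]\cap V[g][G]=\mathfrak A$. The lemma follows. $\square$

*Proof of Theorem 1.* The extension $V[g][G]$ comes from a poset of size $2^\kappa$, so it is contained in a $\mathrm{Col}(\omega,2^\kappa)$-extension of $V$. By homogeneity, every such extension contains a model with the properties just established for $\mathfrak A$. Thus $\varphi(\mathfrak M)$ is honestly consistent. By Lemma 7 it does not reflect. $\square$

### 2.5. Proof of Corollary 2

Part 1 is immediate from Theorem 1.

For part 2, a proper class of Woodin cardinals implies that universally Baire sets are determined [L]. By Wadge's lemma, any two are comparable under continuous reducibility up to complement. Each has at most $\mathfrak c$ predecessors, so $u\le\mathfrak c^+$. Finally, $(\mathfrak c^+)^{\aleph_0}=\mathfrak c^+$.

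For part 3, let $\delta$ be superhuge, and let $G$ be generic for the standard iteration of length $\delta$ forcing $\mathsf{MM}^{++}$. By [V], $V[G]$ satisfies $\mathsf{MM}^{+++}$, and $\mathfrak c=\delta$ there. We check by a standard reflection argument that $u=\delta$.

Let $j:V\to N$ be a huge embedding with critical point $\delta$, and lift it to $j:V[G]\to N[G][H]$. Let $A\in V[G]$ be universally Baire. For each $\chi<j(\delta)$, the model $N[G]$ contains trees for $A$ and its complement that remain complementary after forcing of size $\chi$. The map $j$ embeds these trees into their images. Every real of $N[G][H]$ appears at a bounded stage of the iteration, so $j(A)$ is the canonical extension of $A$.

By elementarity, $A$ is the canonical extension of a ${<}\delta$-universally Baire set from some $V[G\restriction\alpha]$ with $\alpha<\delta$. There are only $\delta$ such sets. Now apply part 1. $\square$

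## 3. Suitable classes above $\omega_1$

### 3.1. Suitability

We recall the definition from [AV], identifying posets with their Boolean completions. A complete homomorphism is *$\Gamma$-correct* if its generic quotient is forced to belong to $\Gamma$ wherever that quotient is nondegenerate.

Let $T$ extend Morse–Kelley set theory by finitely many axioms about sets, including "$\lambda$ is regular". A class $\Gamma$, defined from a parameter in $H_{\lambda^+}$, is *$\lambda$-suitable for $T$* if $T$ proves the following.

- **(S1)** Membership in $\Gamma$ is $\Sigma_2$, and is absolute between $V$ and $V_\delta$ for inaccessible $\delta$.
- **(S2)** Forcings in $\Gamma$ preserve $T$.
- **(S3)** $\Gamma$ is closed under complete subalgebras, two-step iterations and lottery sums.
- **(S4)** $\Gamma$ contains all ${<}\lambda$-closed posets.
- **(S5)** Suppose two players alternately extend a chain of algebras by injective $\Gamma$-correct homomorphisms. The player who moves first and at limits can keep the game going for any prescribed length. She must take the direct limit at stage $\sigma$ if $\operatorname{cf}\sigma=\lambda$, or if $\sigma$ is regular and larger than all earlier algebras.
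- **(S6)** For every $\mathsf B\in\Gamma$ there is a $\Gamma$-correct $k:\mathsf B\to\mathsf C$, with $\mathsf C\in\Gamma$, such that $i_0\circ k=i_1\circ k$ for all $\Gamma$-correct $i_0,i_1:\mathsf C\to\mathsf D$.

Our class is a strategic version of Shelah's $S$-complete forcings [Sh]. To obtain (S6), we use one function $h$ to name a stationary set for every large ordinal. Forcing may destroy these sets, but only at indices at least $\lambda^+$. Collapsing an index therefore makes the status of its set permanent.

### 3.2. The class

Fix a regular $\mu$ with $\mu^{<\mu}=\mu$. Let $\lambda=\mu^+$ and $h:\lambda\to\lambda$.

A set $x$ of size at most $\mu$ has *label* $\xi$ if $\xi\in x$ is an ordinal, $x\cap\lambda$ is an ordinal of cofinality $\mu$, and
$$h(x\cap\lambda)=\operatorname{ot}(x\cap\xi).$$
A set has at most one label. Whether that label is $\xi$ depends only on $x\cap\max(\lambda,\xi+1)$.

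A *closed model* is an $X\prec H_\chi$, for regular $\chi>\lambda$, such that $|X|=\mu$, $\mu\cup\{h\}\subseteq X$ and $X^{<\mu}\subseteq X$.

An ordinal $\xi$ is *alive* if, for arbitrarily large regular $\chi$, every element of $H_\chi$ belongs to a closed model $X\prec H_\chi$ with label $\xi$. Intersecting with smaller $H_\chi$ shows that this then holds for all regular $\chi>\max(\xi,\lambda)$. Otherwise $\xi$ is *dead*.

Dead ordinals remain dead in generic extensions that add no $\mu$-sequences. Indeed, a closed model of the extension that contains $H_\chi^V$ meets $H_\chi^V$ in a closed model of $V$.

Let $T$ be Morse–Kelley set theory together with the stated assumptions on $\mu,\lambda,h$ and the axiom

> all sufficiently large ordinals are alive.

**Lemma 10.** *If $h$ is generic for $\lambda^{<\lambda}$, then every ordinal is alive in $V[h]$.*

*Proof.* Given $\xi$, a condition $p$ and a name $\dot y$, take $X\prec H_\chi$ containing them, with $|X|=\mu$, $\mu\subseteq X$ and $X^{<\mu}\subseteq X$. Build a descending $\mu$-sequence in $X$ below $p$ that meets every dense open set in $X$. Its union has domain $\delta=X\cap\lambda$. Extend it by setting $h(\delta)=\operatorname{ot}(X\cap\xi)$. The resulting condition forces that $X[h]$ is a closed model with label $\xi$ containing $\dot y^h$. $\square$

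Work in $T$ from now on. Let $P$ be a poset and $K$ a set of ordinals. Fix $\theta\ge\lambda$ with $K\subseteq\theta$.

The game $\mathcal G(P,K)$ has $\mu$ rounds. In round $i$, player II plays $(q_i,y_i)$, and then player I plays $(p_i,z_i)$. The rules are:

- $y_i,z_i\in[\theta]^{\le\mu}$, and $(q_0,y_0)=(1_P,\emptyset)$;
- $p_i\le q_i$, and $q_i\le p_k$ for all $k<i$.

Put $x=\bigcup_{i<\mu}(y_i\cup z_i)$. Player II wins if she can always move and, at the end, either $x$ has a label in $K$ or $\langle p_i:i<\mu\rangle$ has a lower bound.

Call $P$ *$K$-good* if II has a winning strategy. The choice of $\theta$ is immaterial, since moves can be intersected with the smaller bound. Enlarging $K$ preserves goodness. Define
$$\Gamma=\{P: P\text{ is $K$-good for some set $K$ with }K\cap\lambda^+=\emptyset\}.$$

Goodness passes in both directions along dense embeddings, by refining moves. It also passes from a complete algebra $\mathsf C$ to a complete subalgebra $\mathsf B$. To see this, II keeps an auxiliary play in $\mathsf C$ and plays the projection to $\mathsf B$ of each $q_i$. When I answers with $b$, she records $q_i\wedge b$ as his auxiliary move. A lower bound in $\mathsf C$ projects to one in $\mathsf B$.

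A lottery sum of $K$-good posets is $K$-good, because II can pass to one summand. Every ${<}\lambda$-closed poset is $\emptyset$-good. This gives (S4), and all of (S3) except two-step iterations.

### 3.3. Preservation, definability and iteration

**Lemma 11.** *If $P$ is $K$-good, then $P$ adds no $\mu$-sequences of ordinals, and every alive $\xi\notin K$ remains alive.*

*Proof.* Fix an alive $\xi\notin K$; one exists by $T$. Let $X$ be a closed model with label $\xi$ that contains $P$, $K$, $\theta$, a winning strategy, and any given condition $p$ and name.

Let I play inside $X$, starting below $p$, so as to meet every dense open set in $X$ and to list $X\cap\theta$. Every position belongs to $X$, and so does every reply by II. Hence the final set is $X\cap\theta$, which has no label in $K$. There is therefore a lower bound $q$, and $q$ lies in every dense open set belonging to $X$.

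This condition decides every name in $X$ for a $\mu$-sequence of ordinals, which proves the first assertion. It also forces that $X[G]$ is a closed model with the same ordinals as $X$, and hence with label $\xi$. The second assertion follows by density. $\square$

Lemma 11 gives (S2). It also shows:

$(\dagger)$ *A forcing in $\Gamma$ does not change which ordinals below the ground model's $\lambda^+$ are alive.*

**Lemma 12.** *(S1) holds.*

*Proof.* Suppose $P$ is $K$-good with $K\cap\lambda^+=\emptyset$. We may assume that the underlying set of $P$ is a cardinal. Put $\rho=(|P|+\lambda^+)^\mu$.

Take $Y\prec H_\chi$ of size $\rho$, closed under $\mu$-sequences, that includes $\rho+1$ and contains $P,K,\theta,h$ and a winning strategy $\sigma$. The transitive collapse of $Y$ fixes $P$ and $h$, and sends $K$ to a set $\bar K\subseteq[\lambda^+,\rho^+)$.

Every position and every complete run of the collapsed game belongs to the collapse of $Y$. Hence the image of $\sigma$ is winning in $V$. Thus $P\in\Gamma$ if and only if $P$ is $[\lambda^+,\rho^+)$-good. Any $V_\eta$ containing $P$ and $h$, with $\eta$ a strong limit cardinal, computes this correctly. This gives both the $\Sigma_2$ definition and the absoluteness. $\square$

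**Lemma 13.** *Let $\langle P_\alpha,\dot Q_\alpha:\alpha<\gamma\rangle$ be an iteration with supports of size at most $\mu$, and let $K\in V$. If each $\dot Q_\alpha$ is forced to be $K$-good, then $P_\gamma$ is $K$-good.*

*Proof.* We argue by induction on $\gamma$. By Lemma 11, no $P_\alpha$ with $\alpha<\gamma$ adds $\mu$-sequences. Fix names $\dot\sigma_\alpha$ for winning strategies.

Player II starts an auxiliary game at coordinate $\alpha$ in the first round in which $\alpha$ belongs to the support of I's condition. From then on, when I plays $p_i$, she records $(p_i(\alpha),\check x_i)$ as his auxiliary move. Here $x_i$ is the union of all sets played so far in the main game. Each auxiliary game has length $\mu$.

In a round $i>0$, she first forms a condition $q_i'$ with support contained in $\bigcup_{k<i}\operatorname{supp}(p_k)$. At each coordinate $\alpha$ in this union, she lets $(q_i'(\alpha),\dot y_{\alpha,i})$ name the reply of $\dot\sigma_\alpha$, with trivial value if the auxiliary position is illegal. Induction on $\alpha$ shows that $q_i'\restriction\alpha$ extends every $p_k\restriction\alpha$ for $k<i$, and so forces the auxiliary position to be legal. Thus $q_i'$ extends all the $p_k$.

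Each $\dot y_{\alpha,i}$ names a ground-model set. Altogether at most $\mu$ such names arise, so she can schedule each for a round after its appearance, at most one per round. In round $i$ she extends $q_i'$ to a condition $q_i$ deciding the scheduled name, and plays its value as $y_i$.

Suppose the final set $x$ has no label in $K$. We construct a lower bound $r$ by recursion on coordinates, with support contained in $\bigcup_i\operatorname{supp}(p_i)$. Let $\alpha$ belong to this union, and suppose $r\restriction\alpha$ extends every $p_i\restriction\alpha$. Then $r\restriction\alpha$ forces that the auxiliary run at $\alpha$ follows $\dot\sigma_\alpha$.

It also forces that the final set of this run is exactly $x$. One inclusion holds because the sets $x_i$ were copied into the run. The other holds because every $\dot y_{\alpha,i}$ was decided and played in the main game. The auxiliary run is therefore forced to have a lower bound, and we let $r(\alpha)$ name one. $\square$

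Now consider such an iteration whose iterands are forced to lie in $\Gamma$. The cardinal $\lambda^+$ cannot decrease in an extension. So, for large enough $\theta$, all iterands are forced to be $[(\lambda^+)^V,\theta)$-good. By Lemma 13 the iteration belongs to $\Gamma$. This completes (S3).

Since no $\mu$-sequences are added, the usual factor lemma identifies each tail with an iteration of the same kind in the intermediate extension. Hence all the canonical embeddings are $\Gamma$-correct.

For (S5), the first player begins with $\mathrm{Col}(\lambda,\lambda)$ and always takes limits with supports of size at most $\mu$. These are direct limits at every stage of cofinality at least $\lambda$. Her first move ensures that no direct limit is required at a regular stage below $\lambda$.

### 3.4. Freezing

**Lemma 14.** *(S6) holds.*

*Proof.* Let $\mathsf B\in\Gamma$ be $K$-good. Choose distinct alive ordinals $\xi_b$, for $b\in\mathsf B$, above both $K$ and $(|\mathsf B|+\lambda)^+$. Choose $\theta$ above all of them. Let $G\subseteq\mathsf B$ be generic. In $V[G]$, each $\xi_b$ is alive and is at least $\lambda^+$. Put
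$$K_G=\{\xi_b:b\in G\}.$$

In $V[G]$, let $Q$ consist of the empty sequence and all continuous increasing sequences $\langle x_i:i\le\gamma\rangle$ from $[\theta]^{\le\mu}$, with $\gamma<\lambda$, such that:

- the sets $x_i\cap\lambda$ are strictly increasing ordinals;
- no $x_i$ has a label in $K_G$.

Order $Q$ by end-extension. Any condition can be extended to cover a given subset of $\theta$ of size at most $\mu$. It suffices to append a large enough set whose intersection with $\lambda$ is a successor ordinal, since such a set has no label.

The poset $Q$ is $K_G$-good. In each round after the first, II appends a set covering everything played so far, and she also plays that set as $y_i$. At a limit round below $\mu$, she first appends the union of the earlier entries. This union has no label, since its intersection with $\lambda$ has cofinality below $\mu$. At the end, the union of all entries is the final set $x$. If $x$ has no label in $K_G$, appending it gives a lower bound. Thus $Q\in\Gamma^{V[G]}$.

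A generic $J\subseteq Q$ gives a continuous chain $\langle x_i:i<\lambda\rangle$ with union $\theta$. Hence $\theta<\lambda^+$ in $V[G][J]$. Every closed model $X$ containing the chain satisfies $X\cap\theta=x_{X\cap\lambda}$, so all members of $K_G$ are dead. By Lemma 11, the other $\xi_b$ remain alive.

By $(\dagger)$, every $\Gamma$-extension $W$ of $V[G][J]$ therefore satisfies
$$G=\{b\in\mathsf B:\xi_b\text{ is dead in }W\}.\tag{2}$$

Let $k:\mathsf B\to\mathsf C=\mathrm{RO}(\mathsf B*\dot Q)$ be the canonical embedding. It is $\Gamma$-correct, and $\mathsf C\in\Gamma$. Suppose $i_0,i_1:\mathsf C\to\mathsf D$ are $\Gamma$-correct and $H\subseteq\mathsf D$ is generic. Then $V[H]$ is a $\Gamma$-extension of both $V[i_0^{-1}[H]]$ and $V[i_1^{-1}[H]]$. By (2),
$$(i_0\circ k)^{-1}[H]=(i_1\circ k)^{-1}[H].$$
Since $H$ was arbitrary, $i_0\circ k=i_1\circ k$. $\square$

This proves Theorem 3. If $\mu>\omega$, every forcing in $\Gamma$ is strategically $\sigma$-closed and hence proper, so $\Gamma$ is preserving.

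## 4. Category forcing axioms at different cardinals

By definition [AV], $\mathsf{CFA}(\Gamma)$ says that certain $\lambda^+$-presaturated towers are dense in $\Gamma$, ordered by $\Gamma$-correct homomorphisms. We need only the following consequence, given by the generic ultrapower of such a tower.

> **(E)** For every $P\in\Gamma$ there are generic extensions $V\subseteq V[G]\subseteq W$, where $G\subseteq P$ is generic and $W$ is a $\Gamma$-extension of $V[G]$. In $W$ there is an elementary $j:V\to N$ with critical point $(\lambda^+)^V$, where $N$ is transitive and closed under $\lambda$-sequences.

A stationary set $S\subseteq\lambda$ *reflects* if $S\cap\alpha$ is stationary in $\alpha$ for some $\alpha<\lambda$ of uncountable cofinality.

**Lemma 15.** *Let $\lambda\ge\omega_2$, and let $\Gamma$ be a preserving $\lambda$-suitable class. Then $\mathsf{CFA}(\Gamma)$ implies that some stationary subset of $S^\lambda_\omega$ does not reflect.*

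*Proof.* Let $P$ be the standard forcing that adds a nonreflecting stationary set $S\subseteq S^\lambda_\omega$ by initial segments. Let $\dot Q$ shoot a club through its complement. The iteration $P*\dot Q$ has a dense ${<}\lambda$-closed subset (see [C, §6]). This subset consists of the pairs $(s,\check t)$ in which $t$ is closed, $s$ vanishes on $t$, and $\max t=\max\operatorname{dom}s$. By (S3) and (S4), $P\in\Gamma$.

Apply (E) to $P$. Since $\Gamma$ is preserving, $S$ is stationary in $W$. It still does not reflect, because the clubs witnessing this remain clubs. By closure, $S\in N$, and $N$ agrees about both properties. Since $j(\lambda)=\lambda$, elementarity gives such a set in $V$. $\square$

**Lemma 16.** *Let $\lambda\ge\omega_1$, and let $\Gamma$ be a preserving $\lambda$-suitable class. Then $\mathsf{CFA}(\Gamma)$ implies that, for every regular $\nu>\lambda$, every stationary $S\subseteq S^\nu_\omega$ reflects.*

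*Proof.* Apply (E) to $\mathrm{Col}(\lambda,\nu)$. This forcing is $\sigma$-closed, so $S$ is stationary in $V[G]$. In that model, fix a continuous increasing cofinal map $e:\lambda\to\nu$. The set $e^{-1}[S]\cap S^\lambda_\omega$ is stationary in $V[G]$, and hence in $W$. Thus $S$ is stationary in $W$.

Since $|\nu|=\lambda$ in $W$, we have $j\restriction\nu\in N$. The ordinal $\rho=\sup j[\nu]$ has cofinality $\lambda$ in $N$, so $\rho<j(\nu)$.

The map $j$ is continuous at every point of $S$. Consequently $j[S]$ is stationary in $\rho$. So $j(S)$ reflects at $\rho$ in $N$, and $S$ reflects in $V$ by elementarity. $\square$

*Proof of Theorem 4.* By Lemma 15, $\mathsf{CFA}(\Gamma_1)$ gives a nonreflecting stationary subset of $S^{\lambda_1}_\omega$. By Lemma 16, $\mathsf{CFA}(\Gamma_0)$ rules out such a set. So does $\mathsf{MM}$, by [FMS]. $\square$

## References

- **[AS1]** D. Asperó and R. Schindler, *Bounded Martin's Maximum with an asterisk*, Notre Dame J. Formal Logic 55 (2014).
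- **[AS2]** D. Asperó and R. Schindler, *Martin's Maximum$^{++}$ implies Woodin's axiom $(*)$*, Ann. of Math. 193 (2021).
- **[AV]** D. Asperó and M. Viale, *Incompatible category forcing axioms*, arXiv:1805.08732.
- **[C]** J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.
- **[FMS]** M. Foreman, M. Magidor and S. Shelah, *Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I*, Ann. of Math. 127 (1988).
- **[FMW]** Q. Feng, M. Magidor and W. H. Woodin, *Universally Baire sets of reals*, in Set Theory of the Continuum, Springer, 1992.
- **[JS]** R. B. Jensen and R. M. Solovay, *Some applications of almost disjoint sets*, in Mathematical Logic and Foundations of Set Theory, North-Holland, 1970.
- **[L]** P. Larson, *The Stationary Tower*, AMS University Lecture Series 32, 2004.
- **[Sch1]** R. Schindler, *Semi-proper forcing, remarkable cardinals, and Bounded Martin's Maximum*, Math. Log. Quart. 50 (2004).
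- **[Sch2]** R. Schindler, *Woodin's axiom $(*)$, or Martin's Maximum, or both?*, in Foundations of Mathematics, AMS, 2017, 177–204.
- **[Sh]** S. Shelah, *Proper and Improper Forcing*, second edition, Springer, 1998.
- **[SY]** R. Schindler and T. Yasuda, *Martin's Maximum$^{*,++}_{\mathfrak c}$ in $\mathbb P_{\max}$ extensions of strong models of determinacy*, arXiv:2404.12836.
- **[V]** M. Viale, *Category forcings, $\mathsf{MM}^{+++}$, and generic absoluteness for the theory of strong forcing axioms*, J. Amer. Math. Soc. 29 (2016).
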